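\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bV}{\mathit{bV}}
\newcommand{\Meq}{\sim_{M}}
\newcommand{\Eeq}{\sim_{E}}
\newcommand{\ACeq}{\sim_{AC}}
\newcommand{\sep}[1]{\langle #1\rangle}

\begin{document}

\title{Geometric classification of Higman--Thompson groups on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Following S{\o}rensen's classification of graph algebras by moves, we study moves on graphs whose edges are ordered.
We use them to solve the isomorphism problem for the Higman--Thompson groups $T_{n,r}$: two such groups $T_{n,r}$ and $T_{n',r'}$ are isomorphic exactly when $n=n'$ and $\gcd(n-1,r)=\gcd(n-1,r')$.
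The same conditions classify the braided Higman--Thompson groups $\bV_{n,r}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Higman} Higman extended Thompson's group $V$ to a family of finitely presented groups $V_{n,r}$, where $n\geq 2$ and $r\geq 1$.
He proved that $V_{n,r}\cong V_{n',r'}$ is only possible when
\begin{equation}\label{cond}
 n=n' \quad\text{and}\quad \gcd(n-1,r)=\gcd(n-1,r').
\end{equation}
More than thirty years later Pardo showed that \eqref{cond} is also sufficient \cite{Pardo}, using a theorem of Abrams, \'Anh and Pardo on matrices over Leavitt algebras \cite{AAP}.
Through the work of Matsumoto and Matui \cite{MM}, this result has become part of the theory of flow equivalence that goes back to Franks \cite{Franks}.

Brown studied the subgroups $F_{n,r}\subseteq T_{n,r}\subseteq V_{n,r}$, which act on an interval and on a circle of length $r$ \cite{Brown}.
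The group $F_{n,r}$ does not depend on $r$, but $T_{n,r}$ does, and the conditions \eqref{cond} are again necessary for an isomorphism (see \cite{Liousse} and Lemma~\ref{necT}).
Some isomorphisms are given by piecewise linear changes of coordinates, as in \cite{BS}: one may change $r$ by a multiple of $n-1$, or multiply it by a divisor of $n$.
This settles the problem when the divisors of $n$ generate the units of $\Z/(n-1)$, and the first pair it leaves undecided is $T_{5,1}$ and $T_{5,3}$.
Pardo's isomorphisms do not help, since they need not respect the cyclic order.
Olukoya described the automorphisms of $T_{n,r}$ and showed that, for fixed $n$, the outer automorphism group depends only on $\gcd(n-1,r)$ \cite{Olukoya}.
To the best of our knowledge it has remained open whether the same is true of the group itself.

The order is also the obstacle for the braided groups $\bV_{n,r}$, introduced in \cite{BrinBV,Dehornoy} for $n=2$ and in \cite{AC,SW} in general.
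A rearrangement of the branches of a tree has no preferred lift to a braid, and we know of no earlier classification of these groups either.

In this paper we prove that \eqref{cond} is necessary and sufficient in both cases (Theorem~\ref{mainThm}).
Our model is S{\o}rensen's paper \cite{Sorensen}.
There, isomorphisms are built from a few moves on graphs, and the decisive observation is that a vertex emitting infinitely many edges is a supply from which rows can be adjoined to the adjacency matrix almost at will.
Once enough rows have been adjoined, what remains is algebra.

We carry this out for graphs in which the edges leaving each vertex are linearly ordered.
A row of the adjacency matrix is then a word, and row operations become Andrews--Curtis moves on a group presentation.
The difficulty is that the words have to be positive.
Our substitute for the infinite emitter is a vertex $z$ whose edges go to $z,y,z$, in that order.
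Repeatedly following its two loops produces infinitely many paths to $y$, and lets us insert one fixed word anywhere inside the other rows.
A suitable choice of that word makes every letter invertible.
We can then adjoin generators and relations, and the theorem comes down to a calculation with presentations of a cyclic group.

We will use three moves:
\begin{enumerate}
 \item[{\tt (C)}] Collapse a vertex without loops (Proposition~\ref{moveC}),
 \item[{\tt (E)}] Expand an edge that is not a loop (Proposition~\ref{moveE}),
 \item[{\tt (N)}] Insert the neutral word (Proposition~\ref{moveN}).
\end{enumerate}
The last two are consequences of the first.
Moves {\tt (C)} and {\tt (E)} are ordered versions of moves in \cite{Sorensen}, and for diagram groups they go back to Guba and Sapir \cite{GS}.
The Cantor set spanned by the first and last edge of the $n$-ary tree, which underlies our vertex $z$, is also a source of the exotic automorphisms found by Brin and Guzm\'an \cite{BG}.

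\section{Notation}

We begin with ordered graphs and the groups that they define.

\begin{defi}
An ordered graph is a finite set $\A$ of letters together with a map $\sigma$ assigning to each $a\in\A$ a non-empty word $\sigma(a)$ over $\A$.
We call $a\to\sigma(a)$ the rule for $a$.
The group of $\sigma$ is
\[
 G(\sigma)=\langle \A \mid a=\sigma(a),\ a\in\A\rangle .
\]
\end{defi}

One should think of the letters as vertices, with the $i$'th edge out of $a$ ending at the $i$'th letter of $\sigma(a)$.
Words never contain inverses unless we say that they are elements of a group.

\begin{nota}
We write $\sigma_n$ for the ordered graph with one letter $x$ and the rule $x\to x^n$, and we put $m=n-1$.
Thus $G(\sigma_n)$ is cyclic of order $m$, generated by $x$.
\end{nota}

Let $w$ be a non-empty word.
A forest on $w$ is a finite planar rooted forest whose vertices are labelled by letters, such that the roots spell $w$, and the children of any non-leaf labelled $a$ spell $\sigma(a)$.
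All forests on $w$ lie in a single infinite forest, so any two have a common enlargement.

A diagram is a triple $(\Phi,\beta,\Psi)$, where $\Phi$ and $\Psi$ are forests on $w$ and $\beta$ is a braid from the leaves of $\Phi$ to the leaves of $\Psi$, each strand having the same label at both ends.
To expand a strand labelled $a$, we give both its ends their children and replace it by $|\sigma(a)|$ parallel strands.
Two diagrams are equivalent if they can be repeatedly expanded to the same diagram.

\begin{defi}
The group $\bV(\sigma,w)$ consists of the equivalence classes of diagrams, with product
\[
 [\Phi,\beta,\Psi][\Psi,\gamma,\Theta]=[\Phi,\beta\gamma,\Theta].
\]
Using permutations, cyclic rotations, or only identity permutations in place of braids, we get the groups $V(\sigma,w)$, $T(\sigma,w)$ and $F(\sigma,w)$.
When $X$ is one of $\bV,V,T,F$ we put $X_{n,r}=X(\sigma_n,x^r)$.
\end{defi}

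These are the usual definitions of the groups $X_{n,r}$, see \cite{Brown,SW}.
Equivalently, $T_{n,r}$ is the group of orientation preserving piecewise linear homeomorphisms of $\R/r\Z$ that preserve $\Z[1/n]/r\Z$, have their finitely many breakpoints in this set, and have powers of $n$ as slopes.
The stabilizer of $0$ is $F_{n,r}$.

\section{The moves}

We first change the word, and then the graph.
Throughout, $X$ is any of $\bV,V,T,F$.

\begin{lem}\label{roots}
If $w'$ is obtained from $w$ by replacing one occurrence of a letter $a$ by $\sigma(a)$, then $X(\sigma,w)\cong X(\sigma,w')$.
\end{lem}
\begin{proof}
Every diagram can be expanded so that the chosen root is a leaf of neither forest.
Deleting that root from both forests gives the isomorphism.
\end{proof}

\begin{prop}[Move {\tt (C)}]\label{moveC}
Suppose that the letter $c$ does not occur in $\sigma(c)$.
Define $\sigma'$ on $\A\setminus\{c\}$ by substituting $\sigma(c)$ for $c$ in all the remaining rules.
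If $w'$ is obtained from $w$ by the same substitution, then $X(\sigma,w)\cong X(\sigma',w')$.
\end{prop}
\begin{proof}
By Lemma~\ref{roots} we may assume that $c$ does not occur in $w$, so that $w'=w$.
Call a forest good if none of its leaves is labelled $c$.
Since $c$ does not occur in $\sigma(c)$, every forest has a good enlargement.
In a good forest, delete each vertex labelled $c$ and attach its children, in order, to its parent.
This is a bijection from the good forests for $\sigma$ to the forests for $\sigma'$.
It respects inclusion in both directions and does not change the leaves.

The two forests of a diagram are either both good or both not, as strands preserve labels.
Every diagram has a good expansion, and two equivalent good diagrams have a common good expansion.
Replacing a strand by parallel strands in two steps gives the same result as doing it in one.
Hence our bijection matches expansions of good diagrams with expansions of diagrams for $\sigma'$, and so it respects equivalence and products.
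\end{proof}

We say that $\sigma'$ arises by collapsing $c$, and that $\sigma$ arises from $\sigma'$ by introducing $c$.
Collapsing $c$ is a Tietze transformation, so it induces an isomorphism $G(\sigma)\cong G(\sigma')$ that fixes the letters other than $c$.

\section{Some equivalence relations}

We need one equivalence relation on graphs and two on presentations.

\begin{defi}
Let $g\in G(\sigma)$ and $g'\in G(\sigma')$.
We write $(\sigma,g)\Meq(\sigma',g')$ if $\sigma$ can be turned into $\sigma'$ by collapsing, introducing and renaming letters, in such a way that the induced isomorphism $G(\sigma)\to G(\sigma')$ takes $g$ to $g'$.
\end{defi}

\begin{rema}\label{transport}
Suppose that $(\sigma,w)\Meq(\sigma',g')$ for a non-empty word $w$.
Applying Proposition~\ref{moveC} at each step, we get a non-empty word $w'$ that represents $g'$ and satisfies $X(\sigma,w)\cong X(\sigma',w')$.
\end{rema}

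\begin{defi}
Consider tuples $R=(R_0,\ldots,R_k)$ of elements of a fixed free group.
An elementary move replaces one entry by an element congruent to it modulo the normal closure of the other entries.
We write $\Eeq$ for the equivalence relation generated by these moves.
We write $\ACeq$ for the relation obtained by also allowing a single entry to be conjugated or inverted.
\end{defi}

The relation $\ACeq$ is that of Andrews and Curtis \cite{AndrewsCurtis}.
We can now state the main theorem.

\begin{thm}\label{mainThm}
Let $n,n'\geq2$ and $r,r'\geq1$.
The following are equivalent:
\begin{enumerate}[(i)]
 \item $n=n'$ and $\gcd(n-1,r)=\gcd(n-1,r')$,
 \item $(\sigma_n,x^r)\Meq(\sigma_{n'},x^{r'})$,
 \item $T_{n,r}\cong T_{n',r'}$,
 \item $\bV_{n,r}\cong\bV_{n',r'}$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:classification}.
Nearly all the work goes into showing that (i) implies (ii).

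\section{Derived moves}

The two moves of this section are composites of {\tt (C)} and its inverse.
The first is available in every graph, while the second needs a vertex of a special kind.

\subsection{Expansion}

This is the ordered form of adding one row to another, compare \cite[Lemma~7.1]{Sorensen}.

\begin{prop}[Move {\tt (E)}]\label{moveE}
Let $a\neq b$ be letters, and suppose that $\sigma(a)=pbq$.
Let $\sigma'$ agree with $\sigma$, except that $\sigma'(a)=p\,\sigma(b)\,q$.
Then $(\sigma,c)\Meq(\sigma',c)$ for every letter $c$.
\end{prop}
\begin{proof}
Take a new letter $b^*$ and consider the graph with the rules
\[
 a\to pb^*q,\qquad b\to b^*,\qquad b^*\to\sigma(b),
\]
and with the other rules as in $\sigma$.
Collapsing $b^*$ gives $\sigma'$.
Collapsing $b$, and then renaming $b^*$ as $b$, gives $\sigma$.
Both induced isomorphisms send $b$ and $b^*$ to $b$ and fix the other letters.
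\end{proof}

\subsection{Move {\tt (N)}}

Let $\B$ be a finite set not containing the symbols $t,y,z$.
For a non-empty word $b_1b_2\cdots b_l$ over $\B\cup\{t\}$, put
\[
 \sep{b_1b_2\cdots b_l}=b_1\,z\,b_2\,z\cdots z\,b_l \quad\text{with every $t$ erased.}
\]
So $z$ acts as a separator and $t$ marks an empty place.
For instance $\sep{t^l}=z^{l-1}$.
For non-empty $p$ and $q$ we have $\sep{pq}=\sep{p}z\sep{q}$.
Call a word proper if it is neither empty nor the one-letter word $t$.
If $p$ is proper then $\sep{p}$ is non-empty.

\begin{defi}
Let $\rho$ and $w_b$, $b\in\B$, be proper words over $\B\cup\{t\}$.
The graph $P(\rho,w)$ has the letters $\B\cup\{y,z\}$ and the rules
\[
 z\to zyz,\qquad y\to\sep{\rho},\qquad b\to\sep{w_b}\quad(b\in\B).
\]
We call $z$ the pivot and $\rho$ the neutral word.
For two graphs of this form, $P\approx P'$ means that $(P,z)\Meq(P',z)$.
\end{defi}

\begin{prop}\label{moveN}
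None of the following changes the $\approx$-class of $P(\rho,w)$:
\begin{enumerate}[(i)]
 \item {\rm(Move {\tt (N)})} replacing $w_b=pq$ by $p\rho q$, where $p$ and $q$ are non-empty,
 \item replacing one occurrence of $b\in\B$ by $w_b$, either in $\rho$ or in some $w_{b'}$ with $b'\neq b$,
 \item removing from $\B$ a letter $b$ that does not occur in $w_b$, and substituting $w_b$ for it everywhere.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), use move {\tt (E)} twice in the rule for $b$:
\[
 \sep{p}\,z\,\sep{q}\ \rightsquigarrow\ \sep{p}\,zyz\,\sep{q}\ \rightsquigarrow\ \sep{p}\,z\sep{\rho}z\,\sep{q}=\sep{p\rho q}.
\]
Replacing an occurrence of $b$ by $w_b$ in a word $p$ has the effect of replacing the corresponding occurrence of $b$ in $\sep{p}$ by $\sep{w_b}$.
So (ii) is move {\tt (E)} and (iii) is move {\tt (C)}.
\end{proof}

As before, we refer to (iii) and its inverse as collapsing and introducing $b$.

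\section{Reductions (on graphs)}

In this section we show that, when the neutral word is well chosen, the words $w_b$ only matter as elements of a group.

\begin{defi}
We call $\rho$ full if the monoid with generators $\B\cup\{t\}$ and the single relation $\rho=1$ is a group.
It is then the group with the same presentation, and we denote it by $H(\rho)$.
A word is framed if it has the form $t\omega t$, where $\omega$ may be empty.
\end{defi}

\begin{prop}\label{framed}
Suppose that $\rho$ is full.
Then every element of $H(\rho)$ is represented by a framed word.
If $w_b$ and $w'_b$ are framed and represent the same element for every $b\in\B$, then $P(\rho,w)\approx P(\rho,w')$.
\end{prop}
\begin{proof}
Given $W\in H(\rho)$, choose a word $\omega$ representing $t^{-1}Wt^{-1}$.
Then $t\omega t$ represents $W$.
If $t\omega t$ and $t\omega't$ represent the same element, then $\omega$ and $\omega'$ are equal in the monoid.
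Hence one can pass from $\omega$ to $\omega'$ by inserting and deleting copies of $\rho$.
All of this happens between the two outer letters $t$, so each step is move {\tt (N)} or its inverse.
\end{proof}

We find full words by the overlap argument familiar from the theory of special monoids \cite{Adian}.

\begin{lem}\label{full}
For $k\geq0$ and $u\geq2$, the words
\[
 \rho_k=t\,g_1\cdots g_k\,s\,g_k\cdots g_1\,t
 \qquad\text{and}\qquad c(tc)^{u-1}
\]
are full, with $\B=\{s,g_1,\ldots,g_k\}$ and $\B=\{c\}$ respectively.
\end{lem}
\begin{proof}
If a product $bpb$ is invertible in a monoid, then $b$ has both a left and a right inverse, so $b$ and $p$ are invertible.
Using this repeatedly on $\rho_k$ shows that $t,g_1,\ldots,g_k$ and $s$ are invertible.
Using it on $c(tc)^{u-1}$ shows that $c$ and $t(ct)^{u-2}$ are invertible.
The latter word is either $t$ or of the form $tpt$, so $t$ is invertible too.
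\end{proof}

\section{Moves on presentations}

We now pass from graphs to presentations, which take the place of the adjacency matrices in \cite{Sorensen}.
The group $H_k=H(\rho_k)$ is free on $t,g_1,\ldots,g_k$, and in it
\[
 s=(g_k\cdots g_1\,t\,t\,g_1\cdots g_k)^{-1}.
\]

\begin{defi}
Let $R=(R_0,\ldots,R_k)$ be a tuple in $H_k$.
Put $b_0=s$ and $b_i=g_i$ for $i\geq1$.
We define $\Sigma(R)=P(\rho_k,w)$, where $w_{b_i}$ is a framed word representing $b_iR_i$.
\end{defi}

By Proposition~\ref{framed}, $\Sigma(R)$ exists for every tuple $R$ and is well defined up to $\approx$.
First we obtain the row operations.

\begin{prop}\label{rowOps}
If $R\Eeq R'$ then $\Sigma(R)\approx\Sigma(R')$.
\end{prop}
\begin{proof}
An elementary move is a composite of moves $R_i\mapsto R_ifR_jf^{-1}$, with $i\neq j$ and $f\in H_k$, and their inverses.
Choose words $\omega$ and $\omega'$ representing $t^{-1}b_iR_ifb_j^{-1}$ and $f^{-1}t^{-1}$.
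Then $t\omega\,b_j\,\omega't$ is a framed word representing $b_iR_i$, so we may take it as $w_{b_i}$.
By Proposition~\ref{moveN}(ii) we can replace the displayed $b_j$ by $w_{b_j}$.
The result is framed and represents $b_iR_ifR_jf^{-1}$.
\end{proof}

Next we show that an arbitrary row can be adjoined.
This is our version of \cite[Lemma~8.1]{Sorensen}.

\begin{prop}\label{adjoin}
For every $W\in H_k$ we have
\[
 \Sigma(R_0,\ldots,R_k)\approx\Sigma(WR_0W^{-1},R_1,\ldots,R_k,\,g_{k+1}^{-1}W).
\]
\end{prop}
\begin{proof}
Write $g=g_{k+1}$.
Choose framed words $p$ and $q$ representing $W$ and $W^{-1}sR_0W^{-1}$.
We may take $w_s=pqp$.
Introduce the letter $g$ with $w_g=p$, and use Proposition~\ref{moveN}(ii) backwards twice to get $w_s=gqg$.
Then introduce a letter $s'$ with $w_{s'}=q$, so that $w_s=gs'g$.
Now $s$ does not occur in $w_s$, and we collapse it.

The neutral word has become $\rho_{k+1}$, with $s'$ as its middle letter, and the words attached to $g_1,\ldots,g_{k+1},s'$ are framed.
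In $H_{k+1}$ the product $gs'g$ equals the element $s$ of $H_k\subseteq H_{k+1}$, so each of these words represents the same element as before.
We have therefore reached $\Sigma(R_0',R_1,\ldots,R_k,g^{-1}W)$, where
\[
 R_0'=s'^{-1}W^{-1}sR_0W^{-1}=gs^{-1}g\,W^{-1}sR_0W^{-1}.
\]
Modulo $g^{-1}W$ this is $WR_0W^{-1}$, and Proposition~\ref{rowOps} finishes the proof.
\end{proof}

Our moves do not include conjugating or inverting a single relator.
The next lemma, a form of Whitehead's lemma, pushes all such operations into one entry.

\begin{lem}\label{whitehead}
Reordering the entries of a tuple preserves its $\ACeq$-class.
If $R\ACeq R'$, then there are a group element $h$ and a sign $\varepsilon=\pm1$ such that
\[
 R\Eeq\bigl(h(R'_0)^{\varepsilon}h^{-1},R'_1,\ldots,R'_k\bigr).
\]
\end{lem}
\begin{proof}
For two entries $Y,Z$ and any $f$ we have
\[
 (Y,Z)\Eeq(YfZf^{-1},\,Z)\Eeq(YfZf^{-1},\,f^{-1}Y^{-1}f)\Eeq(fZf^{-1},\,f^{-1}Y^{-1}f).
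\]
With $f=1$ this gives $(Y,Z)\Eeq(Z,Y^{-1})$, which proves the first claim.
Following the general case by the case $f=1$ gives
\begin{equation}\label{flip}
 (Y,Z)\Eeq(f^{-1}Y^{-1}f,\,fZ^{-1}f^{-1}).
\end{equation}

Conjugation and inversion change neither the normal closure of an element nor whether two elements are congruent modulo a normal subgroup.
So in a sequence of moves from $R$ to $R'$ they can be postponed to the end.
Hence $R$ is $\Eeq$-equivalent to a tuple whose $i$'th entry is a conjugate of $(R_i')^{\pm1}$.
For each $i\geq1$, one or two applications of \eqref{flip} to the entries $0$ and $i$ turn entry $i$ into $R'_i$.
\end{proof}

\begin{nota}
For a tuple $R=(R_0,\ldots,R_k)$ in $H_k$, let $\det R$ be the determinant of its matrix of exponent sums in $t,g_1,\ldots,g_k$.
It is unchanged by elementary moves.
\end{nota}

\section{The standard form}

We will bring $\sigma_n$ into the form $\Sigma(R)$ in two ways, once with the pivot representing $x$ and once with it representing $x^u$.
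Then we compare the two presentations.
Throughout this section $m=n-1\geq4$, and we write
\[
 c=g_1,\qquad e=g_2,\qquad d=tc.
\]
Note that $t,d,e$ is also a basis of $H_2$.

\subsection{A pivot representing $x$}

\begin{prop}\label{formOne}
We have $(\sigma_n,x)\Meq(\Sigma(t^m),z)$, and for every integer $v$
\[
 \Sigma(t^m)\approx\Sigma(t^m,\,d^{-1}t^v,\,e^{-1}).
\]
\end{prop}
\begin{proof}
In $H_0$ we have $s=t^{-2}$, so $st^m$ is represented by $t^{m-2}$, which is framed because $m\geq4$.
Thus $\Sigma(t^m)$ has $\rho=tst$ and $w_s=t^{m-2}$.
Collapsing $s$ leaves the rules $z\to zyz$ and $y\to z^{m-1}$.
Collapsing $y$ leaves $z\to z^n$.

For the second claim, apply Proposition~\ref{adjoin} with $W=t^{v-1}$ and then with $W=1$, and note that $c^{-1}t^{v-1}=d^{-1}t^v$.
\end{proof}

\subsection{A pivot representing $x^u$}

\begin{prop}\label{formU}
For every $u\geq2$ there is an $f\in H_1$ such that
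\[
 (\sigma_n,x^u)\Meq\bigl(\Sigma(ft^{-1}d^uf^{-1},\,d^m,\,e^{-1}),\,z\bigr).
\]
\end{prop}
\begin{proof}
We start from $\Sigma(t^m)$, whose pivot represents $x$, and proceed in three steps.

\emph{Step 1: lengthening the neutral word.}
Choose a framed word $p$ representing $t^{m-2u+2}$ in $H_0$.
We may take $w_s=t^{u-2}pt^{u-2}$.
Introduce $c$ with $w_c=p$, so that $w_s=t^{u-2}ct^{u-2}$, and collapse $s$.
Now $\B=\{c\}$, the neutral word is $t^{u-1}ct^{u-1}$, and $w_c=a_1a_2\cdots a_l$ is a framed word in $t$ and $c$.
When we put $c=t^{-2(u-1)}$, the word that was substituted for $s$ becomes $t^{-2}$, so $w_c$ becomes $t^{m-2u+2}$.
Hence, if $w_c$ contains $i$ copies of $t$ and $j$ copies of $c$, then
\begin{equation}\label{count}
 i-2(u-1)j=m-2(u-1).
\end{equation}

\emph{Step 2: changing the pivot.}
The rules are now
\[
 z\to zyz,\qquad y\to z^{u-1}cz^{u-1},\qquad c\to\sep{w_c}.
\]
Collapse $y$ to get $z\to z^ucz^u$.
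Introduce a letter $z'$ with $z'\to z^u$, so that the rule for $z$ becomes $z\to z'cz'$, and then collapse $z$.
The letter $z'$ represents $x^u$.
Its rule is
\[
 z'\to(z'cz')^u=z'\,\bigl(c(z'z'c)^{u-1}\bigr)\,z',
\]
and in the rule for $c$ every separator $z$ has been replaced by $z'cz'$.
Rename $z'$ as $z$, and introduce $y$ with $y\to c(zzc)^{u-1}$.
We have arrived at the graph $P(\rho,w)$ with
\[
 \rho=c(tc)^{u-1},\qquad w_c=a_1\,c\,a_2\,c\cdots c\,a_l ,
\]
and its pivot represents $x^u$.

The word $\rho$ is full by Lemma~\ref{full}.
In the free group on $t$ and $c$ it equals $t^{-1}d^u$, so $H(\rho)$ is infinite cyclic on $d$, with $t=d^u$ and $c=d^{1-u}$.
The new word $w_c$ is framed and contains $i$ copies of $t$ and $i+2j-1$ copies of $c$.
By \eqref{count},
\[
 ui+(1-u)(i+2j-1)=m+1-u,
\]
so $w_c$ represents $cd^m$ in $H(\rho)$.

\emph{Step 3: restoring the neutral word.}
By Proposition~\ref{framed} we may replace $w_c$ by a word of the form $tct\,\omega\,tct$ that still represents $cd^m$ in $H(\rho)$.
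Use Proposition~\ref{moveN}(ii) on the first and the last letter of $\rho$.
The neutral word becomes
\[
 \rho'=w_c\;t(ct)^{u-2}\;w_c=tc\,\xi\,ct,
\]
where $\xi$ is framed.
Introduce $s$ with $w_s=\xi$.
The neutral word is now $tcsct=\rho_1$, so the graph is $\Sigma(R_0,R_1)$, where
\[
 R_0=s^{-1}\xi=(ct)\,\rho'\,(ct)^{-1},\qquad R_1=c^{-1}w_c
\]
in $H_1$.
Modulo $R_1$ we have $\rho'\equiv\rho=t^{-1}d^u$, and modulo $\rho$ we have $R_1\equiv d^m$.
Hence
\[
 (R_0,R_1)\Eeq(ft^{-1}d^uf^{-1},\,d^m),\qquad f=ct.
\]
Now apply Proposition~\ref{rowOps}, and then Proposition~\ref{adjoin} with $W=1$.
\end{proof}

\subsection{Comparing the two presentations}

The next lemma is an algebraic form of a classical fact about lens spaces: each of the two solid tori of a genus one Heegaard splitting gives a presentation $\langle a\mid a^m\rangle$ of the fundamental group, and the two generators can differ by any unit.
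This is where the extra generator $e$ is needed.

\begin{lem}\label{lens}
If $uv\equiv1\pmod m$ then, in $H_2$,
\[
 (t^{-1}d^u,\,d^m,\,e^{-1})\ACeq(t^m,\,d^{-1}t^v,\,e^{-1}).
\]
\end{lem}
\begin{proof}
Write $uv-jm=1$, and let $L$ be the free group on $d$ and $e$.
Consider the operation on bases $(x_1,x_2)$ of $L$ that multiplies one entry on the left by the other entry or its inverse.
Since elementary matrices generate $\mathrm{SL}_2(\Z)$, a sequence of such operations takes $(d,e)$ to a basis $(\delta,\mu)$ in which $\delta$ has exponent sums $(u,j)$ and $\mu$ has exponent sums $(m,v)$.

Modulo $e$ we have $\delta\equiv d^u$ and $\mu\equiv d^m$, so
\[
 (t^{-1}d^u,\,d^m,\,e^{-1})\ACeq(\delta^{-1}t,\,\mu^{-1},\,e^{-1}).
\]
Define $\chi\colon L\to\Z$ by $\chi(d)=v$ and $\chi(e)=-m$.
Then $\chi(\delta)=1$ and $\chi(\mu)=0$.
As $(\delta,\mu)$ is a basis, every $a\in L$ is congruent to $\delta^{\chi(a)}$ modulo $\mu$.
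In particular $e^{-1}\equiv\delta^m\equiv t^m$ modulo the first two entries, and we reach
\[
 (\delta^{-1}t,\,\mu^{-1},\,t^m).
\]

To a basis $(x_1,x_2)$ of $L$ associate the pair $(x_1^{-1}t^{\chi(x_1)},\,x_2^{-1}t^{\chi(x_2)})$.
Replacing $x_1$ by $x_2^{\pm1}x_1$ changes the first entry to
\[
 x_1^{-1}\,x_2^{\mp1}t^{\pm\chi(x_2)}\,t^{\chi(x_1)},
\]
which is congruent to the old first entry modulo the second.
The same holds with the indices exchanged.
So the pairs associated to $(\delta,\mu)$ and $(d,e)$ are $\Eeq$-equivalent, and therefore
\[
 (\delta^{-1}t,\,\mu^{-1},\,t^m)\Eeq(d^{-1}t^v,\,e^{-1}t^{-m},\,t^m)\Eeq(d^{-1}t^v,\,e^{-1},\,t^m).
\]
It only remains to reorder the entries.
\end{proof}

\section{Geometric classification}\label{sec:classification}

We first combine the results above to see that every unit is realized by moves.

\begin{thm}\label{units}
If $n\geq2$ and $u$ is coprime to $m=n-1$, then $(\sigma_n,x^u)\Meq(\sigma_n,x)$.
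\end{thm}
\begin{proof}
There is nothing to prove when $u\equiv1\pmod m$, and this covers $m\leq2$.
If $m=3$ and $u\equiv2$, consider the graph with the rules $x\to z^2$ and $z\to x^2$.
Collapsing either letter gives $\sigma_4$, and $z$ represents $x^2$, so the claim holds.

Let $m\geq4$.
Only the residue of $u$ matters, so we may assume $u\geq2$.
Choose $v$ with $uv\equiv1\pmod m$, and let
\[
 R=(ft^{-1}d^uf^{-1},\,d^m,\,e^{-1})
\]
be the tuple from Proposition~\ref{formU}.
By Lemmas~\ref{lens} and~\ref{whitehead} there are $h$ and $\varepsilon=\pm1$ with
\[
 R\Eeq(ht^{\varepsilon m}h^{-1},\,d^{-1}t^v,\,e^{-1})\Eeq(t^{\varepsilon m},\,d^{-1}t^v,\,e^{-1}).
\]
The second equivalence holds because the quotient of $H_2$ by the last two entries is cyclic.
Comparing determinants in the basis $t,c,e$ gives
\[
 m=\det\begin{pmatrix}u-1&u&0\\ m&m&0\\0&0&-1\end{pmatrix}
 =\det\begin{pmatrix}\varepsilon m&0&0\\ v-1&-1&0\\0&0&-1\end{pmatrix}=\varepsilon m,
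\]
so $\varepsilon=1$.
By Propositions~\ref{formU}, \ref{rowOps} and~\ref{formOne},
\[
 (\sigma_n,x^u)\Meq(\Sigma(R),z)\Meq\bigl(\Sigma(t^m,d^{-1}t^v,e^{-1}),z\bigr)\Meq(\sigma_n,x).\qedhere
\]
\end{proof}

Two lemmas give the converse implications.
The first is known (see \cite{Liousse} for the part about torsion), and we include a proof for completeness.

\begin{lem}\label{necT}
If $T_{n,r}\cong T_{n',r'}$ then \eqref{cond} holds.
\end{lem}
\begin{proof}
We use Rubin's theorem \cite{Rubin}.
Call a group of homeomorphisms locally dense if, for every open set $U$ and every point of $U$, the orbit of the point under the elements supported in $U$ is somewhere dense.
The theorem says that any isomorphism between locally dense groups of homeomorphisms of locally compact Hausdorff spaces without isolated points is induced by a homeomorphism.
This applies to our two groups acting on their circles.

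The group of germs of $T_{n,r}$ at a point of $\Z[1/n]/r\Z$ is $\Z^2$, given by the slopes on the two sides.
At any other point it is cyclic.
So the homeomorphism takes $0$ to a point of $\Z[1/n']/r'\Z$, and after a rotation belonging to $T_{n',r'}$ we may assume that it takes $0$ to $0$.
Thus $F_{n,r}\cong F_{n',r'}$.
The abelianization of $F_{n,r}$ is $\Z^n$, as one reads off from the presentation in \cite[Section~4]{Brown}.
Hence $n=n'$.

Let $q$ divide $m$.
We claim that $T_{n,r}$ has an element of order $q$ if and only if $q$ divides $r$; this shows that the group determines $\gcd(m,r)$.
If $q$ divides $r$, take the rotation by $r/q$.
Conversely, an element of order $q$ is topologically conjugate to a rotation, so the orbit of $0$ cuts the circle into $q$ arcs that are permuted transitively.
All slopes are congruent to $1$ modulo $m$, so the lengths of these arcs have the same image $\ell$ in $\Z[1/n]/m\Z[1/n]=\Z/m$.
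Then $r\equiv q\ell\pmod m$, and $q$ divides $r$.
\end{proof}

The proof of the second lemma uses the standard double commutator argument.
For a closer study of normal subgroups when $n=2$, see \cite{Zaremsky}.

\begin{lem}\label{necB}
If $\bV_{n,r}\cong\bV_{n',r'}$ then \eqref{cond} holds.
\end{lem}
\begin{proof}
Let $K$ be the kernel of $\bV_{n,r}\to V_{n,r}$.
We show that $K$ is the largest normal subgroup that contains no non-trivial finitely generated perfect subgroup.
An isomorphism then induces $V_{n,r}\cong V_{n',r'}$, which implies \eqref{cond} by \cite[Theorem~6.4]{Higman}.

For a fixed forest $\Phi$, the map $\beta\mapsto[\Phi,\beta,\Phi]$ embeds the braid group, since an expansion can be undone by deleting strands.
The group $K$ is the directed union of the resulting copies of pure braid groups.
A pure braid group is an iterated extension of free groups, so it has no non-trivial perfect subgroup.
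Hence $K$ has the stated property.

Now let $N$ be a normal subgroup containing an element $g\notin K$.
Then $g$ moves some infinite branch of the forest.
After expanding, we may write $g=[\Phi,\beta,\Psi]$, where a strand joins leaves $\lambda$ and $\lambda'$ neither of which is an ancestor of, or equal to, the other.
Expand this strand further until it has become $k\geq5$ parallel strands.
For $a$ in the braid group $B_k$, let $a_\lambda$ be the element that performs $a$ on the $k$ leaves descending from $\lambda$ and does nothing else.
Define $a_{\lambda'}$ in the same way.

Since the $k$ strands are parallel, $g^{-1}a_\lambda g=a_{\lambda'}$, so $a_\lambda a_{\lambda'}^{-1}\in N$.
For $b\in B_k$ the elements $a_{\lambda'}$ and $b_\lambda$ commute, as they braid disjoint blocks of strands.
Hence $N$ contains
\[
 [a_\lambda a_{\lambda'}^{-1},\,b_\lambda]=[a_\lambda,b_\lambda].
\]
So $N$ contains a copy of $[B_k,B_k]$, which for $k\geq5$ is non-trivial, finitely generated and perfect \cite{GL}.
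\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Assume (i).
Two elements of $\Z/m$ that generate the same subgroup differ by a unit, so $r\equiv ur'\pmod m$ for some $u$ coprime to $m$.
By Theorem~\ref{units} there is a sequence of moves from $\sigma_n$ to itself whose induced isomorphism takes $x^u$ to $x$.
It takes $x^r=(x^u)^{r'}$ to $x^{r'}$, which is (ii).

Assume (ii).
By Remark~\ref{transport} there is an $r''\geq1$ with $r''\equiv r'\pmod{n'-1}$ and $X_{n,r}\cong X_{n',r''}$.
Lemma~\ref{roots} gives $X_{n',r''}\cong X_{n',r'}$.
Taking $X=T$ and $X=\bV$ proves (iii) and (iv).

Finally, (iii) and (iv) each imply (i), by Lemmas~\ref{necT} and~\ref{necB}.
\end{proof}

\begin{rema}
A single sequence of moves gives the isomorphisms for all four families.
They are compatible with the inclusions $F\subseteq T\subseteq V$ and with the map $\bV\to V$.
So the isomorphisms in Pardo's theorem can always be chosen to preserve the subgroups $F_{n,r}$ and $T_{n,r}$ and to lift to the braided groups.
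Every step of the construction is explicit, although the intermediate words are long.
\end{rema}

\begin{rema}
In \cite{Sorensen} the infinite emitter also removes the sign of the determinant as an obstruction.
Our pivot does not do this, and the sign reappears as $\varepsilon$ in the proof of Theorem~\ref{units}.
It causes no trouble there because both presentations come from the same graph.
\end{rema}

\begin{rema}
Propositions~\ref{rowOps} and~\ref{adjoin} hold for arbitrary balanced presentations, and not only for those of cyclic groups.
We have not proved a converse.
It would be interesting to know how much of the Andrews--Curtis class of $R$ can be recovered from the groups $T(\Sigma(R),w)$.
\end{rema}

\end{document}
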